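\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\hsl}{\widehat{\mathfrak{sl}_2}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\allowdisplaybreaks

\title{Twisted de Rham Complex on Line and Homology with Coefficients in Contragradient $\hsl$ Verma Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slinkin and Varchenko proved that the twisted de Rham complex of a punctured line embeds in the chain complex of the Lie algebra of $\mathfrak{sl}_2$-valued functions with coefficients in contragradient Verma modules over $\hsl$. We find the map induced on homology for all complex weights and all noncritical levels. Outside one half of the Kac--Kazhdan hyperplanes the embedding is a quasi-isomorphism, up to an exterior factor coming from the Cartan subalgebra. On that half it is homotopic to zero. We also compute all Betti numbers of the chain complex, again with no restriction on the weights or the noncritical level.
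\end{abstract}

\noindent\emph{Key words:} twisted de Rham complex; Lie algebra homology; Wakimoto modules; twisting functors

\noindent\emph{Mathematics Subject Classification:} 17B56; 17B67; 33C80

\section{Introduction}

Two complexes are attached to the complement $U$ of a finite subset of the projective line. One is the de Rham complex of $U$ twisted by a master function. The other is the chain complex of the Lie algebra $\mathfrak{sl}_2(U)$, with a contragradient $\hsl$ Verma module placed at each puncture. Schechtman and Varchenko \cite{SV2} wrote down a map $\eta$ from the first complex to the second, and Slinkin and Varchenko \cite{SlV} proved that it is a monomorphism of complexes. That theorem does not say whether de Rham classes survive in the chain complex, nor what other homology the chain complex has. We answer both questions for all parameters for which the complexes are defined.

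A Kac--Kazhdan equation produces a singular vector that either lowers or raises the weight with respect to the constant function $h\in\mathfrak{sl}_2(U)$. The resonances studied in \cite{SV2,SlV} are of the lowering kind. We show that the raising ones govern the homology. If no raising equation holds, then the chain complex is quasi-isomorphic to the sum of two copies of the de Rham complex, embedded by $\eta$ and $h\wedge\eta$. If at least one holds, then $\eta$ is homotopic to zero (Theorem \ref{thm eta}).

Theorem \ref{thm betti} gives the Betti numbers of the chain complex. It also allows the weight at infinity to be $m_1+\dots+m_n-2N$ for any $N\geq1$, whereas $N=1$ in \cite{SV2,SlV}. The answer can be far from the de Rham cohomology. For example, the chain complex is acyclic whenever the level is a nonnegative integer and the weights are integers, while for some other weights at the same level its homology is infinite-dimensional.

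The logarithmic prototype of $\eta$ is in \cite{SV1}. Homology with coefficients in integrable modules was computed by Teleman \cite{T}, and coinvariants at rational level were studied by Feigin and Malikov \cite{FM}. Ginzburg and Schechtman \cite{GS} related de Rham complexes to Lie algebra cochains with coefficients built from Wakimoto modules.

Our tools are Wakimoto modules \cite{W,FF} and Arkhipov's twisting functor \cite{Ark,AL}. The action of such functors on Wakimoto modules is known from \cite{FG,Ara}. The main step is to move the twisting functor from one puncture to another, which is an elementary form of the familiar compatibility of coinvariants with Hecke modifications. At positive rational level we use Malikov's description of Weyl modules \cite{M}. In one case of Theorem \ref{thm betti}, not needed for Theorem \ref{thm eta}, we use the Kazhdan--Lusztig equivalence \cite{KL}. The shape of the answer in that case was suggested by the correspondence between Wakimoto modules and quantum Verma modules, conjectured by Gaitsgory and treated in \cite{CF}.

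Sections \ref{sec dr} and \ref{sec mod} recall the de Rham complex and the modules. The two theorems are stated in Section \ref{sec hom}. Section \ref{sec aux} contains the twisting functor and auxiliary lemmas. Theorem \ref{thm betti} is proved in Section \ref{sec pf2}, and Theorem \ref{thm eta} in Section \ref{sec pf1}.

\section{The twisted de Rham complex}\label{sec dr}

Let $n\geq1$, let $z_1,\dots,z_n\in\C$ be distinct, and put $z_{n+1}=\infty$, $U=\C-\{z_1,\dots,z_n\}$. Let $m_1,\dots,m_n,\kappa\in\C$. Throughout the paper $\kappa\neq0$. The master function $\Phi=\prod_{j=1}^n(t-z_j)^{-m_j/\kappa}$ defines the complex $\Omega^\bullet(U)$ of regular algebraic forms,
\[
0\to\Omega^0(U)\xrightarrow{\ \partial\ }\Omega^1(U)\to0,\qquad \partial={\rm d}+{\rm d}\Phi/\Phi .
\]
We have $H^0(\Omega^\bullet(U))\neq0$ if and only if $\Phi$ is rational, that is, $m_1,\dots,m_n\in\kappa\Z$.

All other complexes are graded homologically, with $H_i(C[1])=H_{i-1}(C)$. Thus $\Omega^\bullet(U)[1]$ has $\Omega^0(U)$ in degree $1$ and $\Omega^1(U)$ in degree $0$. The sign $\simeq$ means isomorphism in the derived category. For rational $\kappa$ we write $|\kappa|=p/q$ in lowest terms.

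\section{$\hsl$-modules}\label{sec mod}

\subsection{Lie algebra $\hsl$ and automorphism $\sigma$}

Let $\g=\mathfrak{sl}_2$ with standard basis $e,f,h$. The algebra $\hsl=\g[T,T^{-1}]\oplus\C c$ has the bracket $[x_i,x'_j]=[x,x']_{i+j}+i\operatorname{tr}(xx')\delta_{i+j,0}c$, where $x_i=xT^i$. On all modules $c$ acts by $k=\kappa-2$. Put
\[
\hat{\mathfrak n}_+=\C e\oplus T\g[T],\qquad \hat{\mathfrak n}_-=\C f\oplus T^{-1}\g[T^{-1}],\qquad \hat{\mathfrak b}_+=\hat{\mathfrak n}_+\oplus\C h\oplus\C c .
\]
For a graded module $X$, the contragradient module $X^*$ is defined by the anti-involution $e_i\leftrightarrow f_{-i}$, $h_i\leftrightarrow h_{-i}$. We write $X^\sigma$ for the pullback of $X$ by the automorphism
\[
\sigma\colon\quad e_i\mapsto e_{i-1},\qquad f_i\mapsto f_{i+1},\qquad h_i\mapsto h_i-\delta_{i,0}c .
\]

\subsection{Verma modules and reducibility conditions}

Let $\Delta(\lambda)$ be the Verma module generated by $v$ with $\hat{\mathfrak n}_+v=0$ and $hv=(\lambda-1)v$. In \cite{SlV} it is denoted by $V(m,k-m)$, where $m=\lambda-1$. Let $L(\lambda)$ be its irreducible quotient and $\nabla(\lambda)=\Delta(\lambda)^*$.

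In $\Delta(\lambda)$ take the Poincar\'e--Birkhoff--Witt basis whose monomials have the $f$'s on the left, the $h$'s in the middle and the $e$'s on the right. Using the dual basis, define for $i\geq0$
\[
\phi_i=(f_{-i}v)^*,\qquad \psi_i=2\sum_{r+s=i,\ r\geq s\geq0}(f_{-r}f_{-s}v)^* .
\]

We call a number $\lambda$
\begin{itemize}\itemsep0pt
\item \emph{integral} if $\lambda\in\Z+\kappa\Z$;
\item \emph{lowering} if $\lambda=l-a\kappa$ for some integers $l\geq1$, $a\geq0$;
\item \emph{raising} if $\lambda=-l+a\kappa$ for some integers $l\geq1$, $a\geq1$.
\end{itemize}
For $\kappa\in\Q_{>0}$ the three properties coincide. By \cite{KK}, $\Delta(\lambda)$ is reducible if and only if $\lambda$ is lowering or raising, and then it contains $\Delta(\lambda-2l)$ or $\Delta(\lambda+2l)$, respectively. For raising $\lambda$ let $a(\lambda)$ be the least possible $a$, and let $l(\lambda)$ be the corresponding $l$.

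\subsection{Induced modules}

We use three families of $\g$-modules. The module $E_d$ is irreducible of dimension $d$. For $d\in\C$, $M_d$ is the Verma module with \emph{lowest} weight $d+1$, and $R_d$ is the contragradient Verma module with highest weight $d-1$. The module $M_d$ is irreducible unless $d\in\Z_{<0}$, and $M_{-l}/M_l=E_l$ for $l\in\Z_{>0}$.

For a $\g$-module $Y$ let $I(Y)$ be the $\hsl$-module induced from $\g[T]\oplus\C c$, with $T\g[T]$ acting by zero, and let $I^*(Y)=I(Y^*)^*$. As a $\g$-module each of them is naturally the tensor product of $Y$ with a fixed locally finite module. We have
\begin{equation}\label{ind}
\Delta(\kappa+d)^\sigma=I(M_d),\qquad\nabla(\kappa+d)^\sigma=I^*(M_d^*),\qquad\nabla(d)=I^*(R_d).
\end{equation}
For $d\in\Z_{>0}$ let $P(d)=I(E_d)$ be the Weyl module and $P^*(d)=I^*(E_d)$. There is an exact sequence
\begin{equation}\label{bgg}
0\to P^*(d)\to\nabla(d)\to\nabla(-d)\to0 .
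\end{equation}

\subsection{Wakimoto modules}

Take generators $\beta_i,\gamma_i,b_i$, $i\in\Z$, whose only nonzero brackets are $[\beta_i,\gamma_{-i}]=1$ and $[b_i,b_{-i}]=2\kappa i$. Let $W(\lambda)$ be the Fock module generated by a vector $w$ with $b_0w=(\lambda-1)w$ that is killed by $\beta_i$ for $i\geq0$ and by $\gamma_i,b_i$ for $i>0$. Put $\gamma(z)=\sum\gamma_iz^{-i}$, and $x(z)=\sum x_iz^{-i-1}$ for the other letters $x$. By \cite{W,FF}, the formulas
\begin{equation}\label{wak}
e(z)=\beta,\qquad h(z)=-2\,{:}\gamma\beta{:}+b,\qquad f(z)=-{:}\gamma^2\beta{:}+k\,\partial_z\gamma+\gamma b
\end{equation}
make $W(\lambda)$ an $\hsl$-module with the same character as $\Delta(\lambda)$. Hence there are homomorphisms
\[
\Delta(\lambda)\to W(\lambda)\xrightarrow{\ \iota\ }\nabla(\lambda),\qquad v\mapsto w\mapsto v^* .
\]
Let $\Gamma=\C[\gamma_0,\gamma_{-1},\dots]w$, and let $\mathfrak c\subset\hat{\mathfrak n}_-$ be the subalgebra spanned by $e_i,h_i$ with $i<0$. Part (c) below is known, cf.\ \cite{Fr}; we include the short proof.

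\begin{lem}\label{lem W}
\begin{enumerate}\itemsep0pt
\item[\rm(a)] The action map $U(\mathfrak c)\otimes\Gamma\to W(\lambda)$ is bijective.
\item[\rm(b)] $\iota(\gamma_{-i}w)=\phi_i$ and $\iota\big(\sum_{r=0}^i\gamma_{-r}\gamma_{r-i}w\big)=\psi_i$.
\item[\rm(c)] If $\lambda$ is not raising, then $\iota$ is an isomorphism. If $\lambda$ is not lowering, then $W(\lambda)\cong\Delta(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $e_i=\beta_i$, and $h_i-b_i$ does not involve the $b$'s. So a monomial $e\cdots h\cdots\gamma\cdots w$ equals the corresponding monomial $\beta\cdots b\cdots\gamma\cdots w$ plus terms of smaller degree in the $b$'s.

(b) By \eqref{wak}, $e_i$ with $i\geq0$ acts on $\Gamma$ as $\partial/\partial\gamma_{-i}$, while $h_i$ and $f_i$ with $i>0$ map $\Gamma$ to polynomials in the $\gamma$'s without constant term. Hence for $u\in\Gamma$ the covector $\iota(u)$ vanishes on every basis monomial containing an $h$ or an $e$. Its value on $f_{-i_1}\cdots f_{-i_r}v$ is the derivative of $u$ in $\gamma_{-i_1},\dots,\gamma_{-i_r}$ at zero.

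(c) Both claims are clear if $\Delta(\lambda)$ is irreducible. So we may assume that it is reducible and $\kappa\notin\Q_{>0}$. Suppose that $\lambda=l'-a\kappa$ is lowering and that $\ker\iota$ contains a singular vector $u$. It is killed by $\beta_i$, $i\geq0$, so it involves no $\gamma$. If it involved no $\beta$ either, it would be killed by all $b_i$, $i>0$, and be proportional to $w$. So its weight is $\lambda-1+2l$ with $l\geq1$. The Casimir operator gives $(\lambda+2l)^2=\lambda^2+4\kappa D$ with $D\in\Z_{\geq0}$, that is, $l(l+l')=\kappa(D+la)$. This contradicts $\kappa\notin\Q_{>0}$.

Suppose that $\lambda=-l'+a\kappa$ is raising and $w$ does not generate $W(\lambda)$. By (a), a highest vector of the quotient has weight $\lambda-1-2l$ with $l\geq1$. The Casimir operator leads to the same impossible equation.
\end{proof}

\section{Homomorphism of complexes and homology}\label{sec hom}

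\subsection{Chain complex}

Let $\g(U)=\g\otimes\Omega^0(U)$. Let $X_1,\dots,X_{n+1}$ be $\hsl$-modules in which every vector is killed by $T^i\g[T]$ for large $i$. Laurent expansion in the coordinates $t-z_1,\dots,t-z_n,1/t$ defines an action of $\g(U)$ on $X_1\otimes\dots\otimes X_n\otimes X_{n+1}^\sigma$. Denote by $C(X_1,\dots,X_{n+1})$ the standard chain complex of $\g(U)$ with these coefficients.

Fix an integer $N\geq1$ and put
\[
m_{n+1}=m_1+\dots+m_n-2N,\qquad \lambda_j=m_j+1\ \ (j\leq n),\qquad\lambda_{n+1}=\kappa-m_{n+1}-1 .
\]
Then
\begin{equation}\label{sum}
\lambda_1+\dots+\lambda_{n+1}=\kappa+2N+n-1 .
\end{equation}
Our object is the complex $C_\bullet=C(\nabla(\lambda_1),\dots,\nabla(\lambda_{n+1}))$.

For $N=1$ this is the complex of \cite{SV2,SlV}. There the last factor is $V(m_{n+1},k-m_{n+1})^*$ pulled back by $\pi\colon e_i\leftrightarrow f_i$, $h_i\mapsto-h_i$. The diagram automorphism $\rho$ satisfies $\rho\pi=\sigma$, so it identifies that factor with $\nabla(\lambda_{n+1})^\sigma$. The covectors $(e_{-i}v)^*$ and $(e_{-i}e_{-j}v)^*$ of \cite{SlV} become $(f_{1-i}v)^*$ and $(f_{1-i}f_{1-j}v)^*$, see \cite[Section 5.1]{SlV}.

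Let $B$ be the set of $j\in\{1,\dots,n+1\}$ such that $\lambda_j$ is raising. Thus $j\in B$ if, for some positive integers $l,a$,
\[
m_j+l+1-a\kappa=0\quad(j\leq n),\qquad m_{n+1}-l+1+(a-1)\kappa=0\quad(j=n+1).
\]
Put $l_j=l(\lambda_j)$ for $j\in B$, and $l_j=0$ otherwise. If all $\lambda_j$ are raising, then \eqref{sum} gives $(\sum a(\lambda_j)-1)\kappa=2N+n-1+\sum l_j$. Therefore
\begin{equation}\label{exists o}
\text{if $\kappa\notin\Q_{>0}$, there is an index $o\notin B$.}
\end{equation}

\subsection{The homomorphism}

Let $N=1$. Write $\mathbf v=v^*\otimes\dots\otimes v^*$, and let $\phi_i^{(j)}$, $\psi_i^{(j)}$ be obtained from $\mathbf v$ by replacing the $j$th factor with $\phi_i$, $\psi_i$. Define $\eta\colon\Omega^\bullet(U)[1]\to C_\bullet$ by
\begin{gather*}
\frac{{\rm d}t}{(t-z_j)^{a}}\mapsto-\kappa\,\phi^{(j)}_{a-1},\qquad t^{a-1}{\rm d}t\mapsto\kappa\,\phi^{(n+1)}_{a-1}\qquad(a\geq1),\\
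\frac1{(t-z_j)^a}\mapsto\frac f{(t-z_j)^a}\otimes\mathbf v-\sum_{i=1}^a\Big[\frac e{(t-z_j)^i}\otimes\psi^{(j)}_{a-i}+\frac h{(t-z_j)^i}\otimes\phi^{(j)}_{a-i}\Big]\qquad(a\geq1),\\
t^a\mapsto ft^a\otimes\mathbf v-\sum_{i=0}^{a-2}\Big[et^i\otimes\psi^{(n+1)}_{a-i-2}+ht^{i+1}\otimes\phi^{(n+1)}_{a-i-2}\Big]\qquad(a\geq0).
\end{gather*}
By \cite[Theorem 4.1]{SlV}, $\eta$ is a monomorphism of complexes. Its image has weight zero for the constant function $h$, so $h\wedge\eta\colon\Omega^\bullet(U)[2]\to C_\bullet$ is also a chain map.

\begin{thm}\label{thm eta}
Let $N=1$, and let $m_1,\dots,m_n\in\C$ and $\kappa\neq0$ be arbitrary.
\begin{enumerate}\itemsep0pt
\item[\rm(i)] If $B=\varnothing$, then $(\eta,\,h\wedge\eta)\colon\Omega^\bullet(U)[1]\oplus\Omega^\bullet(U)[2]\to C_\bullet$ is a quasi-isomorphism.
\item[\rm(ii)] If $B\neq\varnothing$, then $\eta$ is homotopic to zero.
\end{enumerate}
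\end{thm}

\begin{exa}
If $m_{n+1}=0$, then $n+1\in B$. In this case $\eta({\rm d}t/(t-z_j))$ is the boundary of $-\frac\kappa2\,e\otimes\psi_0^{(j)}$.
\end{exa}

\subsection{Betti numbers}\label{sec betti}

For integers $d_1,\dots,d_{n+1}$ let $\inv(d_1,\dots,d_{n+1})=\dim(E_{d_1}\otimes\dots\otimes E_{d_{n+1}})^\g$, with the value $0$ if some $d_j\leq0$. Write $[x^N]$ for the coefficient of $x^N$ in the Laurent expansion at $x=0$, and put
\[
\cP_0(y)=[x^N]\ (1-x)^{1-n}\prod_{j\in B}\big((1+y)x^{-l_j}-y\big).
\]

The following notation is needed only when $\kappa=-p/q<0$ and all $\lambda_j$ are integral. Introduce the Verlinde number
\[
\ver(d_1,\dots,d_{n+1})=\frac2p\,\bigg|\sum_{i=1}^{p-1}\Big(\sin\frac{\pi i}p\Big)^{1-n}\prod_{j=1}^{n+1}\sin\frac{\pi id_j}p\bigg| .
\]
Attach to each $j$ a sequence $\Sigma_j$ of triples $(d,\nu,s)$. If $j\in B$, the first triple is $(l_j,l_j,1)$. The remaining triples, and all triples if $j\notin B$, are $(d^{(i)},\nu^{(i)},0)$, $i=0,1,\dots$, where
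\[
\nu^{(0)}=l_j,\qquad d^{(i)}\in\{1,\dots,p\},\quad d^{(i)}\equiv\lambda_j+2\nu^{(i)}\bmod\kappa\Z,\qquad\nu^{(i+1)}=\nu^{(i)}-d^{(i)} .
\]
Fix $o\notin B$. For a choice $\alpha$ of one triple $(d_j,\nu_j,s_j)\in\Sigma_j$ for each $j\neq o$, put
\begin{gather*}
d_o=2N+n-1+\sum_{j\neq o}(2\nu_j-d_j),\\
\epsilon(\alpha)=\sum_{j\neq o}s_j+\begin{cases}1,&d_o>0,\\0,&d_o\leq0,\end{cases}\qquad
\tau(\alpha)=\sum_{j\neq o}\Big(s_j+\Big\lfloor\frac{d_j}p\Big\rfloor\Big)+\Big\lceil\frac{d_o}p\Big\rceil .
\end{gather*}

\begin{thm}\label{thm betti}
For all $N\geq1$, $m_1,\dots,m_n\in\C$ and $\kappa\neq0$ we have $\sum_i\dim H_i(C_\bullet)\,y^i=(1+y)\cP(y)$, where $\cP$ is as follows.
\begin{enumerate}
\item[\rm I.] Let some $\lambda_j$ be non-integral, and let $\kappa\notin\Q_{>0}$ or $B=\varnothing$. Then $\cP=\cP_0$.
\item[\rm II.] Let all $\lambda_j$ be integral and $\kappa\notin\Q$. Let $d_j$ be the integer congruent to $\lambda_j+2l_j$ modulo $\kappa\Z$. Then
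\[
\cP=\cP_0+\inv(d_1,\dots,d_{n+1})\,(1+y)^{|B|+1}.
\]
\item[\rm III.] Let all $\lambda_j$ be integral and $\kappa\in\Q_{<0}$. Then
\[
\cP=\sum_\alpha\inv(|d_1|,\dots,|d_{n+1}|)\,y^{\epsilon(\alpha)}+(1+y)\sum_{\alpha:\ \tau(\alpha)>\epsilon(\alpha)}\ver(d_1,\dots,d_{n+1})\,y^{\tau(\alpha)-1}.
\]
\item[\rm IV.] Let $\kappa\in\Q_{>0}$ and $B\neq\varnothing$. Then $\cP=0$ if $|B|\geq n-1$, and $\cP=\infty\cdot y^{|B|}$ if $|B|\leq n-2$.
\end{enumerate}
\end{thm}

The four cases exhaust all parameters. The sums in Case III are finite, because their terms vanish when $d_o$ is very negative.

\begin{exa}
In Case I with $N=1$, $B=\{j\}$ and $l_j=l$, we get $\cP=(1+y)\binom{n+l-1}{l+1}-(n-1)y$. For $N=n=1$, $\kappa=-p\leq-2$ and $m_1=-2p$, Case III gives $\cP=1+2y+2y^2+y^3$.
\end{exa}

\section{Auxiliary lemmas}\label{sec aux}

\subsection{Twisting functor}

Let $\cO$ be the category of modules on which $h$ is diagonalizable and $\hat{\mathfrak n}_+$ is locally nilpotent. Call $X\in\cO$ \emph{torsion-free} if $e$ acts injectively on $X^\sigma$. Since $\operatorname{ad}e$ is locally nilpotent on $U(\hsl)$, the localization $X^\sigma[e^{-1}]$ is an $\hsl$-module. The assignment
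\[
X\mapsto\operatorname{coker}\big(X^\sigma\to X^\sigma[e^{-1}]\big)
\]
is a right exact endofunctor of $\cO$. Up to the diagram automorphism it is the twisting functor of \cite{Ark,AL}. Every $X\in\cO$ is a quotient of the torsion-free module $U(\hsl)\otimes_{U(\hat{\mathfrak b}_+)}X$, and submodules of torsion-free modules are torsion-free. So we get a left derived functor $\Theta\colon D^b(\cO)\to D^b(\cO)$. For a module $X$, the object $\Theta X$ has the above cokernel as $H_0$ and the $e$-torsion of $X^\sigma$ as $H_1$.

\begin{lem}\label{lem theta}
\begin{enumerate}\itemsep0pt
\item[\rm(a)] $\Theta W(\lambda)\simeq W(\lambda-\kappa)$.
\item[\rm(b)] $\Theta\Delta(\kappa+d)\simeq I(R_d)$ for all $d$, and $\Theta\nabla(\kappa+d)\simeq\nabla(d)$ for $d\notin\Z_{<0}$.
\item[\rm(c)] Let $\lambda$ be raising, $a=a(\lambda)$, $l=l(\lambda)$. There is an exact sequence
\begin{equation}\label{K}
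0\to K(\lambda)\to\nabla(\lambda)\to\nabla(\lambda+2l)\to0\qquad\text{with}\quad\Theta^aK(\lambda)\simeq P^*(l)[1],
\end{equation}
and the image of $\iota$ lies in $K(\lambda)$. If $\kappa\notin\Q_{>0}$, then $\nabla(\lambda+2l)=W(\lambda+2l)$.
\item[\rm(d)] For every $\lambda$ there are graded modules $X^{(0)}=\nabla(\lambda),X^{(1)},X^{(2)},\dots$ such that $\Theta X^{(r+1)}\simeq X^{(r)}$ and $X^{(r)}$ has the character of $\Delta(\lambda+r\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The fields $\beta'=z^{-1}\beta$, $\gamma'=z\gamma$, $b'=b-\kappa/z$ obey the same commutation relations as $\beta,\gamma,b$. With their own normal ordering, ${:}\gamma'\beta'{:}={:}\gamma\beta{:}-1/z$ and ${:}\gamma'^2\beta'{:}=z\,{:}\gamma^2\beta{:}-2\gamma$. Substituting them in \eqref{wak} gives $z^{-1}e(z)$, $h(z)-k/z$, $zf(z)$, which is the action on $W(\lambda)^\sigma$. There $e=\beta_0'$ acts freely. The cokernel of the localization map is the Fock module of the primed fields with vacuum $(\beta_0')^{-1}w$, and $b_0'=b_0-\kappa$.

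(b) The element $e$ acts freely on $M_d$, and $M_d[e^{-1}]/M_d=R_d$. For $J=I$ or $I^*$, the element $e$ is invertible on $J(M_d[e^{-1}])$ and locally nilpotent on $J(R_d)$. Hence $J(M_d)[e^{-1}]=J(M_d[e^{-1}])$. Now use \eqref{ind} and the equality $M_d^*=M_d$ for $d\notin\Z_{<0}$.

(c) The surjection is dual to $\Delta(\lambda+2l)\subset\Delta(\lambda)$. By the minimality of $a$, neither $\lambda-i\kappa$ nor $\lambda+2l-i\kappa$ is a negative integer for $1\leq i<a$. So by (b), $\Theta^{a-1}K(\lambda)$ is the kernel of a surjection $\nabla(\kappa-l)\to\nabla(\kappa+l)$. By \eqref{ind}, the torsion of $\nabla(\kappa-l)^\sigma$ is $P^*(l)$, and the quotient is $\nabla(\kappa+l)^\sigma$. The latter module has no torsion and only scalar endomorphisms. Therefore $(\Theta^{a-1}K(\lambda))^\sigma=P^*(l)$, which proves \eqref{K}.

By Lemma \ref{lem W}(a), the weights of $W(\lambda)/\hat{\mathfrak n}_-W(\lambda)$ lie in $\lambda-1-2\Z_{\geq0}$. So $\Hom(W(\lambda),\nabla(\lambda+2l))=0$, and $\iota$ maps into $K(\lambda)$. Finally let $\kappa\notin\Q_{>0}$, and suppose that $\lambda+2l=-l'+a'\kappa$ is raising. Then $(a'-a)\kappa=l+l'$ forces $a'<a$, and $\lambda=-(2l+l')+a'\kappa$ contradicts the minimality of $a$. So Lemma \ref{lem W}(c) applies.

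(d) Let $X$ have the character of $\Delta(\mu)$, and let $X^*$ be free over $\C[f_0,f_{-1},\dots]$. This holds for $X=\nabla(\mu)$. The module $Q=X^*[f^{-1}]/X^*$ is free over $\C[f_{-1},f_{-2},\dots]$ and has the character of $I(M_\mu)=\Delta(\mu+\kappa)^\sigma$. Define $X'$ by $(X')^\sigma=Q^*$. It has the two properties of $X$, with $\mu+\kappa$ in place of $\mu$. In the exact sequence $0\to Q^*\to(X^*[f^{-1}])^*\to X\to0$, the element $e$ is invertible on the middle term and locally nilpotent on $X$. Hence $\Theta X'\simeq X$, and we iterate.
\end{proof}

\subsection{Moving the twist}

For $X_j\in\cO$ let $F(X_1,\dots,X_{n+1})$ be the chain complex of $\g(U)$ relative to $\C h$, with the same coefficients as $C=C(X_1,\dots,X_{n+1})$. The components of $C$ of nonzero $h$-weight are acyclic. The component $C^0$ of weight zero fits in an exact sequence
\begin{equation}\label{gysin}
0\to F[1]\xrightarrow{\ h\wedge\ }C^0\to F\to0 .
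\end{equation}
Both $C$ and $F$ are exact in every argument, so they extend to $D^b(\cO)$.

\begin{prop}\label{prop move}
Up to natural isomorphism, $C$ and $F$ do not depend on which factor is pulled back by $\sigma$. For $i\neq j$ there is a natural isomorphism
\[
F(\dots,\Theta X_i,\dots,X_j,\dots)\simeq F(\dots,X_i,\dots,\Theta X_j,\dots),
\]
and the same holds for $C$.
\end{prop}

\begin{proof}
Put $g=t-z_i$, and pull the coefficients back by the automorphism $e\otimes u\mapsto e\otimes gu$, $f\otimes u\mapsto f\otimes g^{-1}u$, $h\otimes u\mapsto h\otimes u$ of $\g(U)$. At each puncture it lifts to the central extension by adding $c\operatorname{Res}(u\,{\rm d}g/g)$ to $h\otimes u$. These additional terms sum to zero. If $g$ is a unit in the local coordinate $T$, the lift is conjugation by $\exp(\frac12h\otimes\log g)$, an operator defined on every module in $\cO$. If $g=T^{\mp1}$, the lift is $\sigma^{\pm1}$. So the pullback moves $\sigma$ from $z_i$ to $\infty$. This proves the first claim.

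Now put $\sigma$ on $X_i$ and assume that $X_i$ is torsion-free. Replace $X_i^\sigma$ by $X_i^\sigma[e^{-1}]$. The constant function $e$ acts invertibly on this factor, and locally nilpotently on the other factors and on $\wedge^\bullet\g(U)$. So it acts invertibly on the chain complex. It also acts by zero on homology, so the complex is acyclic. By \eqref{gysin} the relative complex is acyclic too.

Let $F^\circ$ be the analogue of $F$ in which no factor is pulled back by $\sigma$. We have shown that $F(\dots,X_i,\dots)[1]\simeq F^\circ(\dots,\Theta X_i,\dots)$. Torsion-free resolutions extend this to $D^b(\cO)$. After a shift by $[1]$, both sides of the asserted isomorphism become $F^\circ(\dots,\Theta X_i,\dots,\Theta X_j,\dots)$. The argument for $C$ is the same.
\end{proof}

In particular, if $X_o=W(\mu)$, then by Lemma \ref{lem theta}(a) we may replace the pair $X_j$, $W(\mu)$ by $\Theta^rX_j$, $W(\mu+r\kappa)$, and conversely. We call this \emph{shifting against $o$}.

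\subsection{Three computations}

If $\mu_1+\dots+\mu_{n+1}=\kappa+2N'+n-1$ with $N'\in\Z$, we call $N'$ the \emph{index} of $(\mu_1,\dots,\mu_{n+1})$. Let $\Gamma_r\subset\Gamma^{\otimes(n+1)}$ be the subspace of total degree $r$ in the $\gamma$'s, and let $\mathfrak b(U)=(\C e\oplus\C h)\otimes\Omega^0(U)$.

\begin{lem}\label{lem FW}
Let $(\mu_j)$ have index $N'$, and let $Y=W(\mu_1)\otimes\dots\otimes W(\mu_{n+1})^\sigma$. The complex $F(W(\mu_1),\dots,W(\mu_{n+1}))$ maps quasi-isomorphically onto its quotient with terms
\[
\big({\wedge}^i(\g(U)/\mathfrak b(U))\otimes Y\big)_{\mathfrak b(U)}\cong{\wedge}^i\big(f\otimes\Omega^0(U)\big)\otimes\Gamma_{N'-i}.
\]
In particular it has no homology in degrees greater than $N'$.
\end{lem}

\begin{proof}
Write $\mathfrak b(U)=\C h\oplus\mathfrak a$, where the subalgebra $\mathfrak a$ has the basis $e(t-z_j)^{-a}$, $h(t-z_j)^{-a}$, $et^{a-1}$, $ht^a$ with $a\geq1$. Each of these elements acts on one factor as a basis element of $\mathfrak c$, and on the other factors through $\hat{\mathfrak b}_+$. Every basis element of the $n+1$ copies of $\mathfrak c$ occurs once. Filtering $Y$ by the principal degree and using Lemma \ref{lem W}(a), we see that $Y$ is freely generated over $U(\mathfrak a)$ by $\Gamma^{\otimes(n+1)}$. Then $Z\otimes Y$ is freely generated by $Z\otimes\Gamma^{\otimes(n+1)}$ for any $\mathfrak a$-module $Z$. So the Hochschild--Serre spectral sequence of $\mathfrak b(U)\subset\g(U)$ has a single nonzero row. It remains to note that $\Gamma_r$ has $h$-weight $2N'-2r$.
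\end{proof}

\begin{lem}\label{lem FV}
Let $X_o=\Delta(\kappa+d)$. Then $C\simeq F\oplus F[1]$. If moreover $X_j=I(Y_j)$ for $j\neq o$, then $F$ is quasi-isomorphic to the complex of weight subspaces
\[
f\colon\ Y_{1-d}\to Y_{-1-d},\qquad Y=\bigotimes_{j\neq o}Y_j,
\]
placed in degrees $1$ and $0$.
\end{lem}

\begin{proof}
Put $\sigma$ on $X_o$ and use \eqref{ind}. The coefficient module is induced from the subalgebra of functions regular at $z_o$ with value in $\C h\oplus\C f$. This subalgebra is a semidirect product of $\C h$ and an ideal, so Shapiro's lemma gives the first claim. Under the second assumption, partial fractions show that the coefficient module is induced from the $\g$-module $Y\otimes M_d$, hence from the subalgebra $\C h\oplus\C f$ of constant functions. Apply Shapiro's lemma again.
\end{proof}

For modules $X_j$ that are locally finite over $\g$, let $G(X_1,\dots,X_{n+1})$ be the chain complex of $\g(U)$ relative to $\g$ with coefficients in $X_1\otimes\dots\otimes X_{n+1}$. No factor is pulled back by $\sigma$ here.

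\begin{lem}\label{lem FG}
Let $\kappa\in\Q_{<0}$ and $d\in\Z$. Let $X_o=W(\kappa+d)$, and let the other $X_j$ be locally finite over $\g$. Then
\[
F\simeq\begin{cases}G(\dots,P(-d),\dots),&d<0,\\0,&d=0,\\G(\dots,P^*(d),\dots)[1],&d>0,\end{cases}
\]
where only the factor at $o$ is changed.
\end{lem}

\begin{proof}
By Lemma \ref{lem W}(c) and \eqref{ind}, $X_o^\sigma$ is $I(M_d)$ for $d\leq0$ and $I^*(M_d)$ for $d>0$. For $J=I$ or $I^*$, let $F_J(M)$ be the relative complex with $J(M)$ in place of $X_o^\sigma$. The quotients of its Hochschild--Serre filtration for $\g\subset\g(U)$ are the chain complexes of $(\g,\C h)$ with coefficients in $Z\otimes M$, where $Z$ is locally finite. For $M=M_d$ such a complex reduces to $f\colon Z_{1-d}\to Z_{-1-d}$. For $d<0$ this map is injective with cokernel $(Z\otimes E_{-d})_\g$. Hence the projection $F_J(M_d)\to G(\dots,J(E_{-d}),\dots)$ is a quasi-isomorphism. For $d=0$ the map is bijective, so $F_J(M_0\otimes E_r)$ is acyclic for all $r$.

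For $d>0$, the Casimir operator of $\g$ splits off a direct summand $M$ of $M_0\otimes E_{d+1}$ with an exact sequence $0\to M_{-d}\to M\to M_d\to0$. Thus $F_J(M_d)\simeq F_J(M_{-d})[1]$.
\end{proof}

\section{Proof of Theorem \ref{thm betti}}\label{sec pf2}

\subsection{The structure of the proof}\label{sec str}

We show that $\cP$ is the Poincar\'e series of $F=F(\nabla(\lambda_1),\dots,\nabla(\lambda_{n+1}))$. This suffices. If $\kappa\in\Q_{>0}$, the homology of $F$ will lie in a single degree, and we use \eqref{gysin}. If $\kappa\notin\Q_{>0}$, then for any $\mu$ the number $\mu+r\kappa$ is not lowering for large $r$. So by \eqref{exists o}, $\nabla(\lambda_o)=W(\lambda_o)\simeq\Theta^r\Delta(\lambda_o+r\kappa)$. Proposition \ref{prop move} and Lemma \ref{lem FV} then give $C_\bullet\simeq F\oplus F[1]$.

In each case we filter the arguments of $F$. A choice $\alpha$ of one successive quotient in each argument defines a complex $F_\alpha$, called a \emph{piece}. We order the choices componentwise, with subobjects first. They define subcomplexes $F_{<\alpha}\subset F_{\leq\alpha}\subset F$ with $F_{\leq\alpha}/F_{<\alpha}=F_\alpha$. If all connecting maps
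\[
\delta_\alpha\colon H_i(F_\alpha)\to H_{i-1}(F_{<\alpha})
\]
vanish, then every class of every piece lifts to a cycle, and $H_\bullet(F)\cong\bigoplus_\alpha H_\bullet(F_\alpha)$.

In Cases I and II we use the filtration \eqref{K} for $j\in B$. The piece $F_S$, $S\subset B$, has the argument $K(\lambda_j)$ for $j\in S$ and $W(\lambda_j+2l_j)$ for $j\notin S$. The pieces preceding it are the $F_{S'}$ with $S'\supsetneq S$. Put
\begin{equation}\label{chi}
N^+=N+\sum_jl_j,\qquad\chi_S=[x^{N^+}]\ (1-x)^{1-n}\prod_{j\in S}(1-x^{l_j}).
\end{equation}
Then $\cP_0=\sum_S\chi_Sy^{|S|}$.

We say that an object of $D^b(\cO)$ is \emph{built from} given objects if it is a finite iterated extension of them. For rational $\kappa$ and $0<u<p$, let $u=u_0<u_1<\cdots$ be the positive integers congruent to $\pm u$ modulo $2p$. Then $\lfloor u_i/p\rfloor=i$.

\subsection{Case I}

\begin{lem}\label{lem built}
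Let $\kappa\notin\Q_{>0}$ and $d\geq1$. For large $r$, the object $\Theta^rP^*(d)$ is built from objects $W_\nu$ and $W_\nu[-1]$, where $W_\nu=W(d-2\nu-r\kappa)$ and $0\leq\nu\leq d$. Counted with signs, these objects add up to $W_0-W_d$.
\end{lem}

\begin{proof}
By \eqref{bgg}, $P^*(d)$ is built from $\nabla(d)=W(d)$ and $\nabla(-d)[-1]$. If $-d$ is not raising, we are done. Otherwise $\kappa=-p/q$, $a(-d)=q$ and $l(-d)=d-p$. By Lemma \ref{lem theta}, $\Theta^q\nabla(-d)[-1]$ is then built from $P^*(d-p)$ and $W(d-p)[-1]$. Use induction on $d$.
\end{proof}

Choose $o$ with $\lambda_o$ non-integral. Suppose first that all arguments are Verma modules, of index $N'$. The map $f$ in Lemma \ref{lem FV} is then injective. So there is homology only in degree $0$, of dimension $[x^{N'}](1-x)^{1-n}$. This settles the case $\kappa\in\Q_{>0}$, $B=\varnothing$, where all $\Delta(\lambda_j)$ are irreducible.

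Let $\kappa\notin\Q_{>0}$. The same answer holds for Wakimoto modules $W(\mu_j)$ with $\mu_o$ non-integral, because shifting against $o$ turns all of them into Verma modules.

By \eqref{K}, shifting against $o$ turns $F_S[-|S|]$ into a complex whose arguments are the modules $P^*(l_j)$, $j\in S$, and Wakimoto modules. It has no homology in negative degrees. By Lemma \ref{lem built} and the previous paragraph, it has none in positive degrees, and its Euler characteristic is $\chi_S$. So the Poincar\'e polynomial of $F_S$ is $\chi_Sy^{|S|}$. The connecting maps vanish for degree reasons, and $\cP=\cP_0$.

\subsection{Case II}

Choose $o\notin B$. Since $\kappa\notin\Q$, the Casimir operator shows that Weyl modules are irreducible, so $P^*(d)=I(E_d)$. Also $W(\kappa+d)=\Delta(\kappa+d)$ for $d\in\Z$, and hence $W(d)=I(R_d)$ by Lemma \ref{lem theta}.

Shifting against $o$ turns the arguments of $F_S[-|S|]$ into $I(E_{d_j})$ for $j\in S$, into $I(R_{d_j})$ for the other $j\neq o$, and, by \eqref{sum}, into $\Delta(\kappa+d_o)$ at $o$. Lemma \ref{lem FV} gives a two-term complex with Euler characteristic $\chi_S$.

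As a graded $\C[f]$-module, $R_d$ is free for $d\leq0$ and is the sum of $E_d$ and a free module for $d>0$. So the kernel of $f$ in the two-term complex consists of the lowest vectors of weight $1-d_o$ in $\bigotimes_{j\neq o}E_{d_j}$, and it is zero if some $d_j\leq0$. The Poincar\'e polynomial of $F_S$ is therefore
\[
y^{|S|}\big(\chi_S+(1+y)\inv(d_1,\dots,d_{n+1})\big).
\]
The connecting map of $F_S$ takes values in degrees at most $|S|$, where the preceding pieces have no homology. Summing over $S$ proves Case II.

\subsection{Case III}

Let $\kappa=-p/q$. Let $\cK$ be the category of modules of finite length with composition factors $L(d)$, $d\in\Z_{>0}$. By \cite{KL}, $\cK$ is a rigid tensor category, with product $\boxtimes$ and unit $P(1)=P^*(1)$. It is equivalent to the category of finite-dimensional type $1$ modules over Lusztig's quantum $\mathfrak{sl}_2$ at $e^{-\pi i/\kappa}$, and Weyl modules correspond to Weyl modules. The standard structure of the latter category \cite{APW,A,AP} gives the following facts.
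\begin{enumerate}
\item[(K1)] The classes of the $P(d)$ form a basis of the Grothendieck ring and multiply like the $E_d$. There are enough projectives. They are injective, have filtrations by Weyl modules, and form a tensor ideal.
\item[(K2)] If $p\mid d$, then $P(d)=P^*(d)$ is projective. If $0<u<p$, then $P(u)=P^*(u)$, and the projective cover $\Pi(u_i)$ of $L(u_i)$ fits in exact sequences
\[
0\to P(u_{i+1})\to\Pi(u_i)\to P(u_i)\to0,\qquad0\to P^*(u_i)\to\Pi(u_i)\to P^*(u_{i+1})\to0 .
\]
\item[(K3)] A tensor product of modules $P(u)$, $0<u<p$, is a direct sum of such modules and a projective. The multiplicities are given by the Verlinde formula of level $p-2$.
\end{enumerate}

By Shapiro's lemma, $G(P(d_1),\dots,P(d_{n+1}))$ has homology only in degree $0$, of dimension $\inv(d_1,\dots,d_{n+1})$. We also use the description of coinvariants by the tensor product: naturally in $X_j\in\cK$,
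\begin{equation}\label{blocks}
H_0\big(G(X_1,\dots,X_{n+1})\big)^*\cong\Hom_\cK\big(X_1\boxtimes\dots\boxtimes X_{n+1},P(1)\big).
\end{equation}
Let us recall why this holds for any number of points. The Knizhnik--Zamolodchikov connection \cite{KL} allows us to take $|z_1|>\dots>|z_n|=0$. The product $\boxtimes$ is universal for logarithmic intertwining operators, and compositions of such operators converge in this region \cite{Z,H}, \cite[Theorem 11.8]{HLZ}. Composing the universal operators gives a natural map from $\Hom(X_1\boxtimes\dots\boxtimes X_n,X_{n+1}^*)$, which is the right side of \eqref{blocks}, to the left side. It is injective, because the coefficients of a universal operator span its target. For projective $X_j$, both sides have dimension equal to the coefficient of $P(1)$ in the class of the product. Both sides are left exact in each argument, so the map is always bijective.

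\begin{lem}\label{lem G}
If one of $X_1,\dots,X_{n+1}\in\cK$ is projective, then $G(X_1,\dots,X_{n+1})$ has homology only in degree $0$. If each $X_j$ is $P^*(d_j)$ or $P(d_j)$, put $\theta=\sum_j\pm\lfloor d_j/p\rfloor$, with plus for $P^*$ and minus for $P$. Then the Poincar\'e polynomial of $G$ is
\[
\inv(d_1,\dots,d_{n+1})+\begin{cases}\ver(d_1,\dots,d_{n+1})\,(y^{\theta-1}+y^\theta),&\theta>0,\\0,&\theta\leq0.\end{cases}
\]
\end{lem}

\begin{proof}
Resolve each $X_j$ by projectives. By (K1) and \eqref{blocks}, $H_i(G)^*=\Ext^i_\cK(X,P(1))$, where $X=X_1\boxtimes\dots\boxtimes X_{n+1}$. This proves the first claim. The Weyl modules generate $D^b(\cK)$, so $G$ always has finite-dimensional homology, and its Euler characteristic depends only on the classes of the $X_j$. In the second claim it therefore equals $\inv(d_1,\dots,d_{n+1})$, and only $\Ext^i$ with $i>0$ remains to be found.

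If $p$ divides some $d_j$, then $X$ is projective and $\ver=0$. Otherwise, by (K2), $P(u_i)$ is the $i$th syzygy of $P(u)$, and $P^*(u_i)$ is its $i$th cosyzygy. Up to projective summands, syzygies commute with $\boxtimes$. So by (K3), up to projective summands $X$ is a sum of modules $P(u_{-\theta})$ if $\theta\leq0$, and of modules $P^*(u_\theta)$ if $\theta>0$. The value $u=1$ occurs $\ver(d_1,\dots,d_{n+1})$ times.

By (K2), the minimal projective resolution of $P(u_i)$ has terms $\Pi(u_i),\Pi(u_{i+1}),\dots$. That of $P^*(u_\theta)$ has terms $\Pi(u_{\theta-1}),\dots,\Pi(u_0),\Pi(u_0),\Pi(u_1),\dots$. So $\Pi(1)$ does not occur in positive degrees of the first resolution. It occurs in the second one only for $u=1$, in degrees $\theta-1$ and $\theta$.
\end{proof}

\emph{The pieces.} For $1\leq d\leq p$ the numbers $\pm d$ are not raising, so \eqref{bgg} reads
\begin{equation}\label{small}
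0\to P^*(d)\to W(d)\to W(-d)\to0 .
\end{equation}
Shifting against $o$, replace $\nabla(\lambda_j)$, $j\neq o$, by $\Theta^r\nabla(\lambda_j)$ with $r$ large. Apply \eqref{K} if $j\in B$, and then apply repeatedly the images of \eqref{small} under powers of $\Theta$. We get a finite filtration of $\Theta^r\nabla(\lambda_j)$. Its successive quotients are
\[
\Theta^{r'}P^*(d)[s],\qquad d-r'\kappa=\lambda_j+2\nu-r\kappa,
\]
where $(d,\nu,s)$ runs in order through any prescribed initial segment of $\Sigma_j$, followed by one last quotient $W(\lambda_j+2\nu-r\kappa)$.

Take the segments so long that $\nu$ is very negative in the last quotients. By Lemmas \ref{lem built} and \ref{lem FW}, every piece involving a last quotient is then acyclic. The other pieces are labelled by the choices $\alpha$ of Section \ref{sec betti}. Shifting back, we see that $F_\alpha[-\sum s_j]$ has the arguments $P^*(d_j)$ for $j\neq o$ and $W(\kappa+d_o)$ at $o$. By Lemmas \ref{lem FG} and \ref{lem G}, the Poincar\'e polynomial of $F_\alpha$ is exactly the contribution of $\alpha$ to the formula of Case III. Here $\theta=\tau(\alpha)-\epsilon(\alpha)$ whenever $\ver\neq0$.

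\emph{The connecting maps in degree $\epsilon(\alpha)$.} Let $\alpha'<\alpha$. Either $\sum s_j$ is larger for $\alpha'$ than for $\alpha$, or all $s_j$ agree and $d_o$ is larger for $\alpha'$. In both cases $\epsilon(\alpha')\geq\epsilon(\alpha)$. So $H_{\epsilon(\alpha)-1}(F_{<\alpha})=0$, and $\delta_\alpha$ vanishes in degree $\epsilon(\alpha)$.

\emph{The connecting maps in higher degrees.} Let $H_i(F_\alpha)\neq0$ with $i>\epsilon(\alpha)$. Then $i\leq\tau(\alpha)$, and $p$ divides none of $d_1,\dots,d_{n+1}$. The latter property then holds for all choices, since each $d_j$ is determined modulo $p$ up to sign.

One step forward in $\Sigma_j$ lowers $\tau$ by $1$. Indeed, a step between two triples with $s=0$ lowers $d_o$ by $p$. The step from $(l_j,l_j,1)$ lowers $s_j+\lfloor d_j/p\rfloor$ by $1+\lfloor l_j/p\rfloor$ and raises $d_o$ by $p\lfloor l_j/p\rfloor$. Thus
\begin{equation}\label{tau}
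\tau(\alpha')>\tau(\alpha)\qquad\text{for }\alpha'<\alpha .
\end{equation}

Add one more puncture carrying a module $X\in\cK$, and denote the resulting complexes by $F_\alpha(X)$, $F_{<\alpha}(X)$. By Shapiro's lemma, $X=P(1)$ does not change homology. Take $u=1$ in (K2). The second exact sequence there gives connecting maps
\[
H_{i+r}\big(F_\alpha(P^*(u_r))\big)\to\dots\to H_{i+1}\big(F_\alpha(P^*(u_1))\big)\to H_i(F_\alpha).
\]
They are surjective, since by Lemmas \ref{lem FG} and \ref{lem G} each $F_\alpha(\Pi(u_s))$ has homology only in degree $\epsilon(\alpha)$. They commute with $\delta_\alpha$ up to sign. So it suffices to show that $H_{i+r-1}(F_{\alpha'}(P^*(u_r)))=0$ for all $\alpha'<\alpha$ and large $r$. By the same lemmas, this complex has homology only in degrees $\epsilon(\alpha')$, $\tau(\alpha')+r-1$ and $\tau(\alpha')+r$. For large $r$, \eqref{tau} gives
\[
\epsilon(\alpha')<i+r-1<\tau(\alpha')+r-1 .
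\]
Case III is proved.

\subsection{Case IV}

Let $\kappa=p/q>0$. By \cite{M}, see also \cite[Section 2.2]{MY}, the module $P(d)$ is irreducible if $p\mid d$, and for $0<u<p$ there are exact sequences $0\to L(u_{i+1})\to P(u_i)\to L(u_i)\to0$. Thus $P^*(u_i)$ is built from $L(u_i)$ and $L(u_{i+1})$, and $L(u_{i+1})$ is built from $P(u_i)$ and $L(u_i)[-1]$. We conclude:
\begin{enumerate}
\item[($*$)] $P^*(d)$ is built from shifts of modules $L(u)$, $0<u<p$, and from objects $P(d')[-s]$ with $s\geq0$, $d'\leq d$, $d'\equiv d\bmod2$. For $d\leq p$ there is exactly one object of the second kind, namely $P(d)$.
\end{enumerate}

\begin{lem}\label{lem adm}
Let $X_o$ be one of the modules $X^{(r)}$ of Lemma {\rm\ref{lem theta}(d)}, let $X_j=L(u)$ with $0<u<p$ for some $j\neq o$, and let the other arguments be modules. Then $F(X_1,\dots,X_{n+1})$ is acyclic.
\end{lem}

\begin{proof}
For $X\in\cO$ the torsion of $X^\sigma$ is locally finite over $\g$, so it has integer weights. Hence for $d\notin\Z$ the functor $\Theta$ is exact on subquotients of $\Delta(\kappa+d)$ and $\nabla(\kappa+d)$. By Lemma \ref{lem theta}(b), $\Theta L(\kappa+d)$ is the image of a map $\Delta(d)\to\nabla(d)$. It is nonzero, because $v$ is not in the image of $e_{-1}$. So $\Theta L(\kappa+d)=L(d)$.

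It follows that $\Theta^{q-1}L(u)=L(\kappa+u-p)$. This module is the socle of $\nabla(\kappa+u-p)$, so its pullback by $\sigma$ is the socle of $P^*(p-u)$. Therefore
\[
\Theta^qL(u)\simeq L(p-u)[1].
\]
Write $X_o\simeq\Theta^{qs}X^{(r+qs)}$ and move $\Theta^{qs}$ to $X_j$. We find that there is no homology in degrees less than $s$, and $s$ is arbitrary.
\end{proof}

\begin{lem}\label{lem cas}
Let $X_j=P(d_j)$ for $j\neq o$, and let $X_o$ be a graded module with the character of $\Delta(\kappa+d)$, where $d$ is an integer greater than $\sum_{j\neq o}d_j$. Then $F(X_1,\dots,X_{n+1})$ is acyclic.
\end{lem}

\begin{proof}
Consider modules $X\in\cO$ with a grading of $X^\sigma$ by nonnegative integers in which $x_i$ has degree $-i$. Let $D$ be the degree operator and $L_0$ the Sugawara operator on $X^\sigma$. Let $\cO_d$ consist of those $X$ on which $L_0-D-(d^2-1)/4\kappa$ is locally nilpotent. The module $X_o$ belongs to $\cO_d$, since it has the composition factors of $\Delta(\kappa+d)$.

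Let $X\in\cO_d$. The module $U(\hsl)\otimes_{U(\hat{\mathfrak b}_+)}X$ has an increasing filtration by Verma modules. The appropriate generalized eigenspace of $L_0-D$ in it belongs to $\cO_d$ and maps onto $X$. This eigenspace is filtered by modules $\Delta(\kappa+d')$ with $d'^2\in d^2+4\kappa\Z_{\geq0}$. Since $\kappa>0$, we have $|d'|\geq d$. So $\bigotimes_{j\neq o}E_{d_j}$ has no weights $\pm1-d'$, and by Lemma \ref{lem FV} each of these Verma modules gives an acyclic complex. Iterating, we get a left resolution of $X_o$ by modules that give acyclic complexes.
\end{proof}

Let $g=n+1-|B|$ be the number of non-integral $\lambda_j$. By \eqref{sum}, $g\neq1$. Choose $o\notin B$ if $g>0$, and any $o$ if $g=0$. Put $B'=B-\{o\}$.

For $j\in B'$ define $\lambda_j^{(0)}=\lambda_j$ and $\lambda_j^{(i+1)}=\lambda_j^{(i)}+2l(\lambda_j^{(i)})$. The kernels of the surjections $\nabla(\lambda_j)\to\nabla(\lambda_j^{(i)})$ form an increasing filtration with quotients $K(\lambda_j^{(i)})$. It is exhaustive, because the degrees of the highest vectors of the targets tend to infinity. For $i\geq1$ we have $\lambda_j^{(i)}>0$. This forces $l(\lambda_j^{(i)})\leq p$, since otherwise $(l,a)$ could be replaced by $(l-p,a-q)$.

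Consider the piece with arguments $K(\lambda_j^{(i_j)})$, $j\in B'$, and put $d_j=l(\lambda_j^{(i_j)})$. By Lemma \ref{lem theta}(c),(d) and Proposition \ref{prop move}, it is $\tilde F[|B'|]$, where the arguments of $\tilde F$ are
\[
P^*(d_j)\ \ (j\in B'),\qquad\Delta(\lambda_j)\ \ (j\notin B,\ j\neq o),\qquad X^{(r)}\ \ (j=o).
\]
The weights $d_j$, $\lambda_j$, $\lambda_o+r\kappa$ of these arguments have index $N'\geq N+\sum_{j\in B'}d_j$. By ($*$) and Lemma \ref{lem adm}, $\tilde F$ is built from complexes $\tilde F'[-s]$, $s\geq0$, where $\tilde F'$ has modules $P(d_j')$ with $d_j'\leq d_j$ in place of $P^*(d_j)$.

Let $g=0$. Then $\lambda_o+r\kappa=\kappa+d$ with $d=2N'+n-1-\sum d_j>\sum d_j$. By Lemma \ref{lem cas} every $\tilde F'$ is acyclic, and so is $F$.

Let $g\geq2$. Then $X^{(r)}$ is an irreducible Verma module, and there is a Verma module at another puncture too. By Lemma \ref{lem FV}, $\tilde F'$ has homology only in degree $0$, of dimension
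\[
[x^{N''}]\ (1-x)^{2-g}\prod_{j\in B}\big(1+x+\dots+x^{d_j'-1}\big),\qquad N''=N'-\sum_{j\in B}\frac{d_j-d_j'}2>\sum_{j\in B}d_j' .
\]
For $g=2$ this is zero, so $F$ is acyclic. For $g\geq3$ it is positive. The complex $\tilde F$ lies in nonnegative degrees, so it has homology only in degree $0$. By the last sentence of ($*$), this homology is nonzero when all $i_j\geq1$. Thus all pieces have homology only in degree $|B|$, and infinitely many of them have nonzero homology. Case IV and Theorem \ref{thm betti} are proved. \qed

\section{Proof of Theorem \ref{thm eta}}\label{sec pf1}

\subsection{Lifting of $\eta$ and part (i)}

Let $N=1$ and $C^W=C(W(\lambda_1),\dots,W(\lambda_{n+1}))$. In the formulas for $\eta$ replace $v^*$, $\phi_i$, $\psi_i$ by $w$, $\gamma_{-i}w$, $\sum_{r=0}^i\gamma_{-r}\gamma_{r-i}w$. We obtain a linear map $\tilde\eta\colon\Omega^\bullet(U)[1]\to C^W$, and $\eta=\iota_*\tilde\eta$ by Lemma \ref{lem W}(b).

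The map $\tilde\eta$ commutes with the differentials. For generic $m_1,\dots,m_n$ this follows from \cite[Theorem 4.1]{SlV}, because $\iota_*$ is then an isomorphism. In the monomial bases of the Fock modules the required identities are polynomial in $m_1,\dots,m_n$, so they always hold.

The quotient complex of Lemma \ref{lem FW} is $f\otimes\Omega^0(U)\to\Gamma_1$. The formulas for $\tilde\eta$ show that $\Omega^\bullet(U)[1]$ maps isomorphically onto it. By \eqref{gysin},
\[
(\tilde\eta,\,h\wedge\tilde\eta)\colon\ \Omega^\bullet(U)[1]\oplus\Omega^\bullet(U)[2]\to C^W
\]
is a quasi-isomorphism for all parameters. If $B=\varnothing$, then $\iota_*$ is an isomorphism by Lemma \ref{lem W}(c). This proves (i).

\subsection{Part (ii)}

We work over a field, so it is enough to show that $\eta$ is zero on homology. Fix $j\in B$ and $o\neq j$. Let $C(X)$, $F(X)$ be the complexes with $X$ at $j$ and $W(\lambda_i)$ at all $i\neq j$. Put $W=W(\lambda_j)$ and $K=K(\lambda_j)$. By Lemma \ref{lem theta}(c), $\eta$ factors through $C(W)\to C(K)$.

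Shifting against $o$ replaces $K$ by $P^*(l_j)[1]$. Hence $H_0(C(K))=0$, and $\eta$ is zero on $H^1(\Omega^\bullet(U))$.

Suppose that $H^0(\Omega^\bullet(U))\neq0$. Then all $\lambda_i$ lie in $1+\kappa\Z$. Since $\lambda_j$ is raising, $\kappa$ is rational. If $\kappa>0$, then all $\lambda_i$ are raising, and $C_\bullet$ is acyclic by Case IV of Theorem \ref{thm betti}.

Let $\kappa<0$. We show that $H_1(C(W))\to H_1(C(K))$ is zero. Shifting against $o$ is natural in $X$, so we may assume that $\lambda_i=1$ for $i\neq j,o$. Let $C'(X)\subset C(X)$ and $F'(X)\subset F(X)$ be obtained by replacing each of these modules $W(1)$ by its submodule $P^*(1)$.

By \eqref{small}, $W(1)/P^*(1)=W(-1)$. So $F(W)/F'(W)$ is built from complexes of Wakimoto modules of index $0$ and from shifts of such complexes of negative index. By Lemma \ref{lem FW} it has no $H_1$. Thus $H_1(F'(W))\to H_1(F(W))$ is surjective. By \eqref{gysin}, $H_1(C(W))$ is spanned by the image of $H_1(C'(W))$ and by $h\wedge H_0(C(W))$. The second subspace maps to $h\wedge H_0(C(K))=0$.

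The first subspace maps to the image of $H_1(C'(K))$. Shifting against $o$ turns $F'(K)$ into the complex with $P^*(l_j)[1]$ at $j$, with $W(\kappa+l_j+2)$ at $o$, and with $P^*(1)$ elsewhere. By Lemma \ref{lem FG} it has no homology in degrees $0$ and $1$. By \eqref{gysin}, $H_1(C'(K))=0$. Theorem \ref{thm eta} is proved. \qed

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{A} Andersen H.H., Tensor products of quantized tilting modules, \emph{Comm. Math. Phys.} \textbf{149} (1992), 149--159.

\bibitem{AL} Andersen H.H., Lauritzen N., Twisted Verma modules, arXiv:math/0105012.

\bibitem{AP} Andersen H.H., Paradowski J., Fusion categories arising from semisimple Lie algebras, \emph{Comm. Math. Phys.} \textbf{169} (1995), 563--588.

\bibitem{APW} Andersen H.H., Polo P., Wen K., Representations of quantum algebras, \emph{Invent. Math.} \textbf{104} (1991), 1--59.

\bibitem{Ara} Arakawa T., Two-sided BGG resolutions of admissible representations, \emph{Represent. Theory} \textbf{18} (2014), 183--222, arXiv:1207.4276.

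\bibitem{Ark} Arkhipov S., Algebraic construction of contragradient quasi-Verma modules in positive characteristic, \emph{Adv. Stud. Pure Math.} \textbf{40} (2004), 27--68.

\bibitem{CF} Chen L., Fu Y., An extension of the Kazhdan--Lusztig equivalence, arXiv:2111.14606.

\bibitem{FF} Feigin B., Frenkel E., Affine Kac--Moody algebras and semi-infinite flag manifolds, \emph{Comm. Math. Phys.} \textbf{128} (1990), 161--189.

\bibitem{FM} Feigin B., Malikov F., Modular functor and representation theory of $\hsl$ at a rational level, arXiv:q-alg/9511011.

\bibitem{Fr} Frenkel E., Determinant formulas for the free field representations of the Virasoro and Kac--Moody algebras, \emph{Phys. Lett. B} \textbf{286} (1992), 71--77.

\bibitem{FG} Frenkel E., Gaitsgory D., Local geometric Langlands correspondence and affine Kac--Moody algebras, arXiv:math/0508382.

\bibitem{GS} Ginzburg V., Schechtman V., Screenings and a universal Lie--de Rham cocycle, arXiv:q-alg/9704014.

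\bibitem{H} Huang Y.-Z., On the applicability of logarithmic tensor category theory, arXiv:1702.00133.

\bibitem{HLZ} Huang Y.-Z., Lepowsky J., Zhang L., Logarithmic tensor category theory, VII, arXiv:1110.1929.

\bibitem{KK} Kac V.G., Kazhdan D.A., Structure of representations with highest weight of infinite-dimensional Lie algebras, \emph{Adv. Math.} \textbf{34} (1979), 97--108.

\bibitem{KL} Kazhdan D., Lusztig G., Tensor structures arising from affine Lie algebras, I--IV, \emph{J. Amer. Math. Soc.} \textbf{6} (1993), 905--947, 949--1011; \textbf{7} (1994), 335--381, 383--453.

\bibitem{M} Malikov F., Verma modules over Kac--Moody algebras of rank $2$, \emph{Leningrad Math. J.} \textbf{2} (1991), 269--286.

\bibitem{MY} McRae R., Yang J., The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels, arXiv:2312.01088.

\bibitem{SV1} Schechtman V., Varchenko A., Arrangements of hyperplanes and Lie algebra homology, \emph{Invent. Math.} \textbf{106} (1991), 139--194.

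\bibitem{SV2} Schechtman V., Varchenko A., Rational differential forms on the line and singular vectors in Verma modules over $\hsl$, \emph{Mosc. Math. J.} \textbf{17} (2017), 787--802, arXiv:1511.09014.

\bibitem{SlV} Slinkin A., Varchenko A., Twisted de Rham complex on line and singular vectors in $\hsl$ Verma modules, \emph{SIGMA} \textbf{15} (2019), 075, 26 pages, arXiv:1812.09791.

\bibitem{T} Teleman C., Lie algebra cohomology and the fusion rules, \emph{Comm. Math. Phys.} \textbf{173} (1995), 265--311.

\bibitem{W} Wakimoto M., Fock representations of the affine Lie algebra $A_1^{(1)}$, \emph{Comm. Math. Phys.} \textbf{104} (1986), 605--609.

\bibitem{Z} Zhang L., Vertex tensor category structure on a category of Kazhdan--Lusztig, \emph{New York J. Math.} \textbf{14} (2008), 261--284, arXiv:math/0701260.

\end{thebibliography}

\end{document}
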